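\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Which Convex Constraints Reduce the Degrees of Freedom?\\ A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tightening a convex constraint on a least squares fit raises the training error, but it need not lower the degrees of freedom. Kaufman and Rosset observed this and gave two sufficient conditions for the expected behavior. We give a condition that is necessary and sufficient. Let $S\subseteq L$ be any closed convex sets of coefficient vectors. The fit constrained to $S$ has at most the degrees of freedom of the fit constrained to $L$, for every design, mean and level of homoscedastic normal noise, if and only if, in every direction, the length of the part of a ray lying in $L\setminus S$ is a convex function of the ray's starting point in $S$. It follows that constrained ridge regression is always monotone under such noise, that no other $\ell_q$ ball is, and that the lasso attains the largest reversal possible. We also give exact criteria for seminorm penalties and for smooth penalties, and remove both the symmetry and the homoscedasticity assumptions from the theorem of Kaufman and Rosset on linear smoothers.
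\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we observe $y\in\R^n$ and estimate its mean $\mu$ by $\muh(y)$ under squared error loss. On average the training error of $\muh$ understates its in-sample prediction error. The gap is called the optimism and, after rescaling, the effective degrees of freedom \citep{Efron2004}. Regularization accepts a larger training error in the hope of a smaller gap. If the gap grows too, the more regularized fit is simply worse.

\citet{KR} showed that this can happen for the lasso and, under heteroscedastic noise, for constrained ridge regression. They also proved that it cannot happen in two situations. Their Theorem~1 covers symmetric linear smoothers that are nested over convex sets, under homoscedastic uncorrelated noise. Their Theorem~2 compares projection on a convex set with projection on a linear subspace containing it, under the conditions of Stein's lemma. The second result does not compare two active constraints, and it leaves undecided even the case of constrained ridge regression with homoscedastic normal noise.

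\citet{JFH} found the phenomenon independently, and proved that projection on a nonconvex set can have unbounded degrees of freedom. For convex sets, the other positive results that we know of concern a particular design or mean. The positive cone condition of \citet{LARS} restricts the design so that no variable leaves the lasso path. \citet{CLS} prove monotonicity for bounded isotonic regression. For nested cones it holds at $\mu=0$, where the degrees of freedom equal the statistical dimension \citep{ALMT}. Formulas for the degrees of freedom of a single fit are available in great generality \citep{MW,Kato,TT,Vaiter}, but they do not order different fits. \citet{PDT} study a random-design version of optimism, and \citet{AG} shows that the estimation risk can also be reversed by nested convex constraints. To our knowledge, no characterization of the constraints that guarantee monotonicity has been given.

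Our main result, Theorem~\ref{thm:main}, is such a characterization. A regularization method specifies sets of coefficient vectors, while the design and the mean come with the data, so we ask for monotonicity whatever the design and the mean. This holds exactly when the thickness of the shell between the two sets, measured along any fixed direction, is a convex function. The sets need not be smooth, bounded or full-dimensional, and the design may have any rank.

Section~\ref{sec:concepts} defines nesting, optimism and the thickness of a shell. Section~\ref{sec:conditions} states the theorems, Section~\ref{sec:examples} draws counterexamples from them, and Section~\ref{sec:discussion} describes what remains open. The main proofs are in the Appendix.

\section{Nesting and optimism}
\label{sec:concepts}

\subsection{Nesting}

For a nonempty closed convex set $C$, let $P_C$ be the Euclidean projection on $C$ and $d_C$ the distance to $C$. Given a set $C\subseteq\R^p$ of coefficient vectors and an $n\times p$ design $X$, let $C_X$ be the closure of $XC$. The constrained least squares fit is $P_{C_X}(y)$. Taking the closure only ensures that the fit exists. If $S\subseteq L$, the corresponding fits are nested in the \emph{strict sense} of \citet{KR}. Their second notion is the following.

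\begin{definition}[Wide-sense nesting]
\label{def:wide}
The fit $\muh^S$ is nested in $\muh^L$ in the wide sense over convex sets if there is a family $\mathcal Q$ of convex sets, totally ordered by inclusion, with this property: for each $y$ there are members $Q_S(y)\subseteq Q_L(y)$ of $\mathcal Q$ whose nearest points to $y$ are $\muh^S(y)$ and $\muh^L(y)$.
\end{definition}

We now describe how one set sits inside another. For $x\in C$ and a vector $u$, put
\[
\rho_C(x,u)=\sup\{t\ge0: x+tu\in C\}.
\]
Either $u$ is a recession direction of $C$ and $\rho_C(\cdot,u)$ is identically infinite, or $\rho_C(\cdot,u)$ is finite, concave and upper semicontinuous on $C$. In the second case it is continuous along every segment in $C$. For these and other standard facts on convexity, see \citet{Rock}.

\begin{definition}[Convex shell]
\label{def:shell}
Nonempty closed convex sets $S\subseteq L$ have a \emph{convex shell} if, for every $u$ that is not a recession direction of $L$, the thickness
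\[
\delta_u(x)=\rho_L(x,u)-\rho_S(x,u)
\]
is a convex function of $x\in S$.
\end{definition}

The property is preserved by translations and by taking nonempty preimages under a linear map. It has a convenient form in linear coordinates $(z,t)$ in which $u=(0,1)$. Let $f_C(z)=\sup\{t:(z,t)\in C\}$ be the concave function describing the top of $C$, and call $\{z:f_C(z)>-\infty\}$ the \emph{shadow} of $C$. Then
\begin{equation}\label{eq:graph}
\delta_u(z,t)=f_L(z)-f_S(z).
\end{equation}
If the shadow of $S$ has interior points, continuity along segments shows that it is enough to check the convexity of $f_L-f_S$ on the interior of that shadow.

\begin{example}[balls and segments]
For concentric balls of radii $s<s'$, in orthonormal coordinates,
\[
f_L(z)-f_S(z)=\int_s^{s'}r\,(r^2-\|z\|^2)^{-1/2}\,dr ,
\]
which is convex. If $L$ is the unit disk, $S$ is a diameter and $u$ is perpendicular to it, then $f_L(z)-f_S(z)=(1-z^2)^{1/2}$, which is not. The second pair is the toy counterexample of \citet{KR}.
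\end{example}

\subsection{Optimism and effective degrees of freedom}

For $y$ with finite variance, the optimism of a fit is
\[
\omega=\frac2n\sum_{i=1}^n\cov(\muh_i,y_i)=\frac2n\,\E\ip{\muh(y)}{y-\mu}
\]
\citep{Efron2004}. When $y\sim\mathcal N(\mu,\sigma^2I)$, the degrees of freedom are $\df=n\omega/(2\sigma^2)$. If moreover $\muh$ is Lipschitz, the lemma of \citet{Stein} states that $\df$ is the expected trace of the Jacobian of $\muh$.

The projection $P_C$ is $1$-Lipschitz and is the gradient of the convex function
\begin{equation}\label{eq:Phi}
\Phi_C(y)=\max_{x\in C}\bigl\{\ip yx-\tfrac12\|x\|^2\bigr\}=\tfrac12\|y\|^2-\tfrac12d_C(y)^2 .
\end{equation}
So $P_C$ is differentiable almost everywhere, and where its Jacobian $N_C$ exists it is symmetric with $0\preceq N_C\preceq I$. For two sets $S,L\subseteq\R^n$, the difference $\df_L-\df_S$ is a Gaussian convolution of the bounded function $\tr N_L-\tr N_S$. Letting $\sigma\to0$, we see that
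\begin{equation}\label{eq:subh}
\df_S\le\df_L\text{ for all }\mu,\sigma
\iff \tr N_S\le\tr N_L\text{ a.e.}
\iff d_S^2-d_L^2\text{ is subharmonic.}
\end{equation}

\begin{definition}[Monotone pair]
A pair $S\subseteq L$ of nonempty closed convex subsets of $\R^p$ is \emph{monotone} if $\df_{S_X}\le\df_{L_X}$ for every $n$, every $n\times p$ design $X$, every $\mu\in\R^n$ and every $\sigma>0$.
\end{definition}

\section{Conditions for monotonicity}
\label{sec:conditions}

Our first two theorems strengthen Theorems~1 and~2 of \citet{KR}, in that order. For linear smoothers, symmetry turns out to be a consequence of nesting, and the noise can be arbitrary.

\begin{theorem}\label{thm:linear}
Let $\muh^S=A_Sy$ be nested in $\muh^L=A_Ly$ in the wide sense over convex sets, where $A_S$ and $A_L$ are any real $n\times n$ matrices. Then both matrices are symmetric and $0\preceq A_S\preceq A_L\preceq I$. Consequently $\omega_S\le\omega_L$ for every distribution of $y$ with finite variance.
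\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{thm:main}
Let $S\subseteq L$ be nonempty closed convex subsets of $\R^p$. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair is monotone.
\item[(b)] The pair has a convex shell.
\item[(c)] For every design $X$, every $y$ at which both projections are differentiable, and every $j$, the $j$th largest eigenvalue of $N_{S_X}(y)$ is at most the $j$th largest eigenvalue of $N_{L_X}(y)$.
\end{enumerate}
When they hold, $\omega_{S_X}\le\omega_{L_X}$ for every $X$ whenever $y-\mu$ is spherically symmetric with finite variance. If $S$ has interior points and (b) fails, then (a) fails for an invertible $p\times p$ design.
\end{theorem}

\begin{example}[sets that dominate all their convex subsets]
Call $L$ a \emph{slab} if it consists of the points of an affine subspace at which one linear functional lies in a closed interval, possibly unbounded. Then $\rho_L(\cdot,u)$ is affine whenever it is finite. Since $-\rho_S(\cdot,u)$ is convex, $(S,L)$ is monotone for every closed convex $S\subseteq L$. The case of a linear subspace is Theorem~2 of \citet{KR}.

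No other $L$ has this property. Indeed, if $S$ is a segment in $L$ not parallel to $u$, then $\rho_S(\cdot,u)=0$, so the concave function $\rho_L(\cdot,u)$ must be affine on $S$ if it is finite. It is always affine on segments parallel to $u$, and hence it is affine on $L$. Now work in the affine hull of $L$. If $L$ has a boundary point $x$, let $u$ point to $x$ from an interior point. We find that near $x$ the boundary is a piece of a hyperplane. As this holds at every boundary point, the intersection of that hyperplane with $L$ is open and closed in the hyperplane. So $L$ contains the whole hyperplane and is a slab.
\end{example}

We turn to the penalized form, in which $\muh=X\hat\beta$ and $\hat\beta$ minimizes
\begin{equation}\label{eq:pen}
\tfrac12\|y-X\beta\|^2+\lambda J(\beta).
\end{equation}
Write $\df(\lambda)$ for its degrees of freedom. Seminorm penalties, which include the lasso and its generalized and group versions, are settled by duality.

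\begin{corollary}\label{cor:pen}
Let $J$ be a seminorm, let $B=\{v:\ip v\beta\le J(\beta)\text{ for all }\beta\}$, and let $0<\lambda<\lambda'$. Then $\df(\lambda')\le\df(\lambda)$ for all $X,\mu,\sigma$ if and only if $\lambda B\subseteq\lambda'B$ have a convex shell.
\end{corollary}

For smooth regularizers, monotonicity along the whole path is equivalent to a bound on the third derivative. Write $g$, $H$ and $T$ for the first three derivatives of $J$ at a point $\beta$, with $H$ and $T$ viewed as multilinear forms.

\begin{theorem}\label{thm:smooth}
Let $J:\R^p\to\R$ be convex and attain its minimum.
\begin{enumerate}
\item[(i)] Suppose that $J$ is $C^3$ away from its minimizers. The pairs $\{J\le s\}\subseteq\{J\le s'\}$, $\min J<s<s'$, are all monotone if and only if, at every $\beta$ that is not a minimizer,
\begin{equation}\label{eq:con}
\ip gu\,T[\xi,\xi,u]\le H[\xi,\xi]\,H[u,u]+2H[\xi,u]^2
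\quad\text{for all $u$ and all $\xi\perp g$.}
\end{equation}
\item[(ii)] Suppose that $J$ is $C^3$ with $H\succ0$ everywhere. Then $\df(\lambda)$ is nonincreasing in $\lambda>0$ for all $X,\mu,\sigma$ if and only if, at every $\beta$,
\begin{equation}\label{eq:pencond}
T[\xi,\xi,v]\le H[\xi,\xi]
\quad\text{whenever $H[v,v]=\ip gv$ and $H[\xi,v]\in\{0,\ip g\xi\}$.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}[constrained ridge regression and its neighbors]
\label{ex:ridge}
If $J(\beta)=\beta^TK\beta$ with $K\succeq0$, then $T=0$ and \eqref{eq:con} holds. So the optimism of least squares subject to $\beta^TK\beta\le s$ is nondecreasing in $s$, for every design, every mean and all spherically symmetric noise with finite variance. In particular, the constrained ridge counterexample of \citet{KR} has no homoscedastic normal version.

Ellipsoids are not the only such sets. Let $J(\beta)=\frac12\|\beta\|^2+\eps h(\beta)$, where $h$ is homogeneous of degree two and smooth away from the origin. Both sides of \eqref{eq:con} are unchanged when $\beta$ is multiplied by a positive scalar. For small $\eps$ the function $J$ is convex, the right side is at least $\frac14\|\xi\|^2\|u\|^2$, and the left side is $O(\eps)\|\xi\|^2\|u\|^2$. Hence \eqref{eq:con} holds.
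\end{example}

\section{Counterexamples}
\label{sec:examples}

The necessity in Theorem~\ref{thm:main} yields counterexamples without simulation. A single corner of the larger set, lying outside the smaller one, is enough.

\begin{proposition}\label{prop:kink}
Let $(S,L)$ be monotone, and let $S$ have interior points. Then every boundary point of $L$ outside $S$ lies on a closed ball of positive radius contained in $L$. In particular, $L$ has only one supporting hyperplane there.
\end{proposition}

Thus the constrained lasso and elastic net with $p\ge2$, and the constrained group lasso with at least two groups, fail to be monotone between \emph{any} two distinct positive constraint levels, however far apart.

\begin{example}[$\ell_q$ balls]
Let $p\ge2$ and $1\le q\le\infty$, and let $S$ and $L$ be the $\ell_q$ balls of radii $0<s<s'$. The pair is monotone if and only if $q=2$. The case $q=2$ is Example~\ref{ex:ridge}. For $q<2$ no ball inside $L$ passes through $s'e_1$, and for $q=\infty$ none passes through a vertex, so Proposition~\ref{prop:kink} applies.

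For $2<q<\infty$, choose $x\in\partial L$ with all coordinates nonzero and first coordinate greater than $s$, and put $u=x-se_1$. The line through $se_1$ and $x$ leaves $S$ and $L$ transversally at these two points. The boundary of $S$ has zero curvature at $se_1$, and that of $L$ has positive curvature at $x$. At the corresponding $z$ we therefore have $\nabla^2f_S=0$ and $\nabla^2f_L\prec0$, so \eqref{eq:graph} is not convex.

By Corollary~\ref{cor:pen}, the penalty $J=\|\cdot\|_q$ is likewise monotone between two given values of $\lambda$, for all designs, only when $q=2$.
\end{example}

\begin{example}[the lasso attains the worst reversal]
For any closed convex $S\subseteq L\subseteq\R^p$ and any $X$, we have $\df_{S_X}-\df_{L_X}\le p-1$. To see this, let $r$ be the projection of $y$ on the column space of $X$. If $r\in S_X$, the two fits agree and $N_{S_X}\preceq N_{L_X}$, by Case~1 in Appendix~\ref{app:suff}. Otherwise the range of $N_{S_X}$ lies in the column space and is orthogonal to its nonzero element $r-P_{S_X}(y)$, so $\tr N_{S_X}\le p-1$.

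Now let $S$ and $L$ be the $\ell_1$ balls of any radii $0<s<s'$, with $p\ge2$. Put
\[
x_1=(s/p)\mathbf 1,\quad x_2=s'e_1,\quad g_1=\mathbf 1,\quad g_2=ce_1,\quad u=x_2-x_1,\quad w=g_1-g_2 .
\]
Since $\ip u{g_1}=s'-s$, we have $\ip uw>0$ for small $c>0$. The matrix
\[
G=I-\frac{uu^T}{\|u\|^2}+\frac{ww^T}{\ip uw}
\]
is then positive definite and satisfies $Gu=w$. Take $X=G^{1/2}$ and $\mu=Xx_1+X^{-1}g_1$, which also equals $Xx_2+X^{-1}g_2$. At $y=\mu$ the two solutions are $x_1$ and $x_2$, with $X^T(y-Xx_i)=g_i$. Here $x_1$ lies in the relative interior of the facet of $S$ with normal $g_1$, and $g_2$ lies in the interior of the normal cone of $L$ at its vertex $x_2$. For $y$ near $\mu$ the first solution stays in that facet and the second stays at the vertex. As $\sigma\to0$, therefore,
\[
\df_{S_X}\to p-1,\qquad \df_{L_X}\to0 .
\]
\end{example}

\section{Discussion}
\label{sec:discussion}

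Theorem~\ref{thm:main} decides, for every pair of nested closed convex constraints, whether the tighter one is guaranteed to have fewer degrees of freedom. In the smooth case, the condition asks the inner boundary to bend at least as much as the outer one along every outgoing ray. A constraint that selects variables has corners on the outer boundary which the inner boundary cannot match along all rays. The reversals seen for the lasso thus come from the same corners that make it sparse.

A pair that fails the condition may still behave well for a particular design, as the lasso does under the positive cone condition. For a fixed design we have only the criterion \eqref{eq:subh}. In the penalized form, our exact criteria cover seminorms and $C^3$ penalties with positive definite Hessian. We have not obtained a comparable criterion for the remaining convex penalties, such as those of Huber type. Losses other than squared error are also left open.

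\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:linear}}

Let $A$ be either smoother, let $Q(y)\in\mathcal Q$ be the set on which it projects $y$, and put $B=A^T(I-A)$. Suppose that
\begin{equation}\label{eq:step}
\ip{By}{y'-y}=\ip{y-Ay}{Ay'-Ay}>0 .
\end{equation}
Then $Ay'\notin Q(y)$, by convexity of $Q(y)$. As $\mathcal Q$ is totally ordered, $Q(y)\subsetneq Q(y')$. So there is no finite cycle of points in which every step satisfies \eqref{eq:step}. This is the property known as cyclic quasi-monotonicity; see \citet{DPP}.

If $\ip{By}y<0$, then $y,-y,y$ is such a cycle. Hence the symmetric part of $B$ is positive semidefinite. Suppose that $B$ is not symmetric. Then its compression to some plane has the form $P+aR$, with $P\succeq0$ symmetric, $R$ a rotation through a right angle, and $a>0$. For $\eta>0$, the flow $\dot y=R(P+\eta I)y$ runs periodically around the ellipse $y^T(P+\eta I)y=1$ in that plane. On the ellipse, $\|y\|^2\le1/\eta$ and $\|Py\|^2\le\|P\|$, so
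\[
\ip{By}{\dot y}=a+\eta\ip{Py}{Ry}\ge a-(\eta\|P\|)^{1/2}.
\]
For small $\eta$ this is positive, and a fine enough inscribed polygon is a forbidden cycle.

Thus $B$ is symmetric, and so is $A^T=B+A^TA$. From $A-A^2=B\succeq0$ we get $0\preceq A\preceq I$. Nesting gives $\|y-A_Sy\|\ge\|y-A_Ly\|$ for all $y$, that is, $(I-A_S)^2\succeq(I-A_L)^2$. The square root is operator monotone on positive semidefinite matrices \citep[Chapter~V]{Bhatia}, so $I-A_S\succeq I-A_L$. Finally, $\omega_L-\omega_S=(2/n)\tr\{(A_L-A_S)\cov(y)\}\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}
\label{app:suff}

We first show how to read the Jacobian of a projection from second differences. This is a standard device of second-order variational analysis \citep[Chapter~13]{RW}, and we prove the version that we need.

Let $C$ be closed and convex, and let $P_C$ be differentiable at $y$ with Jacobian $N$. Put $x=P_C(y)$ and $\kappa(x')=\ip{y-x}{x-x'}$, an affine function that is nonnegative on $C$. Call $(\xi,q)$ \emph{attainable} for $C$ if there are points $x^\pm\in C$, depending on $\eps\downarrow0$, with
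\[
x^\pm=x\pm\eps\xi+o(\eps),\qquad \kappa(x^+)+\kappa(x^-)\le q\eps^2+o(\eps^2).
\]

\begin{lemma}\label{lem:att}
If $(\xi,q)$ is attainable, then $\xi$ is orthogonal to every outer normal of $C$ at $x$, and
\begin{equation}\label{eq:att}
\ip\eta{N\eta}\ge2\ip\eta\xi-\|\xi\|^2-q\qquad\text{for all }\eta.
\end{equation}
For every $\eta$, the pair $(N\eta,\ip\eta{(N-N^2)\eta})$ is attainable.
\end{lemma}

\begin{proof}
An outer normal $g$ satisfies $\ip g{x^\pm-x}\le0$, so $\ip g\xi=0$. For any $x^\pm\in C$, inserting $x^\pm$ in the maximum \eqref{eq:Phi} gives
\[
\Phi_C(y+\eps\eta)+\Phi_C(y-\eps\eta)-2\Phi_C(y)\ge
\eps\ip\eta{x^+-x^-}-\sum_\pm\bigl\{\kappa(x^\pm)+\tfrac12\|x^\pm-x\|^2\bigr\}.
\]
The left side is $\eps^2\ip\eta{N\eta}+o(\eps^2)$, which proves \eqref{eq:att}. Equality holds for $x^\pm=P_C(y\pm\eps\eta)=x\pm\eps N\eta+o(\eps)$, which proves the last claim.
\end{proof}

Assume (b), and fix $X$ and $y$ as in (c). Use the subscripts $1$ and $2$ for $S_X$ and $L_X$. Thus $x_i$ are the two fits, $N_i$ their Jacobians, $g_i=y-x_i$, and $\kappa_i(x)=\ip{g_i}{x_i-x}$. The next lemma uses the shell to carry a pair of points from the inner set to the outer one.

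\begin{lemma}\label{lem:move}
Let $x^\pm\in XS$ have midpoint $m$, and put $d=x^+-m$. Let $w\in XL$, put $v=w-m$, and suppose that $\ip{g_1}v>0$ and $\ip{g_2}v>0$. Define
\[
r=2\kappa_2(w)+2\kappa_1(m)\,\frac{\ip{g_2}v}{\ip{g_1}v}.
\]
Then there are $w^\pm\in XL$ such that $\kappa_2(w^+)+\kappa_2(w^-)\le r$ and
\[
w^\pm=w\pm\Bigl(d-\frac{\ip{g_2}d}{\ip{g_2}v}\,v\Bigr)+\theta^\pm v,
\qquad|\theta^\pm|\le\frac r{\ip{g_2}v}.
\]
\end{lemma}

\begin{proof}
Write $x^\pm=X\beta^\pm$ with $\beta^\pm\in S$, and $w=X\gamma$ with $\gamma\in L$. Let $\beta$ be the midpoint of $\beta^\pm$ and put $b=\gamma-\beta$, so that $Xb=v$. Since $\ip{g_2}v>0$, the vector $b$ is not a recession direction of $L$. We have $\rho_L(\beta,b)\ge1$. Since $\kappa_1\ge0$ on $XS$, we also have $\rho_S(\beta,b)\le\kappa_1(m)/\ip{g_1}v$. Put $\tau^\pm=\rho_L(\beta^\pm,b)-1$. By (b),
\[
\tau^++\tau^-\ge\delta_b(\beta^+)+\delta_b(\beta^-)-2\ge2\delta_b(\beta)-2\ge-\frac{2\kappa_1(m)}{\ip{g_1}v}.
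\]
The points $w^\pm=x^\pm+(1+\tau^\pm)v=w\pm d+\tau^\pm v$ lie in $XL$, and
\begin{equation}\label{eq:kw}
\kappa_2(w^\pm)=\kappa_2(w)\mp\ip{g_2}d-\tau^\pm\ip{g_2}v .
\end{equation}
Adding the two equations gives $\kappa_2(w^+)+\kappa_2(w^-)\le r$. Hence $\kappa_2(w^\pm)$ and $\kappa_2(w)$ all lie in $[0,r]$. Solving \eqref{eq:kw} for $\tau^\pm$ gives the stated form of $w^\pm$.
\end{proof}

We now prove (c). Put $u=x_2-x_1=g_1-g_2$ and $a_i=\ip{g_i}u$. Then $a_2=\kappa_2(x_1)\ge0$ and $a_1=a_2+\|u\|^2$. Since $XS$ is dense in $S_X$, the points that witness attainability for $S_X$ may be taken in $XS$. Throughout, $w\in XL$ is chosen within distance $\eps^4$ of $x_2$, so that $\kappa_2(w)=O(\eps^4)$.

\medskip\noindent\emph{Case 1: $u=0$.} The nonnegative function $\Phi_{L_X}-\Phi_{S_X}$ vanishes at $y$. Its Hessian there, $N_2-N_1$, is therefore positive semidefinite.

\medskip\noindent\emph{Case 2: $a_2>0$.} Let $(\xi,q)$ be attainable for $S_X$, and apply Lemma~\ref{lem:move} to its witnesses. We have $v\to u$, $d=\eps\xi+o(\eps)$ and $2\kappa_1(m)\le q\eps^2+o(\eps^2)$. As $a_2<a_1$, it follows that $r\le q\eps^2+o(\eps^2)$. So $(\xi',q)$ is attainable for $L_X$, where
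\[
\xi'=\xi-\frac{\ip{g_2}\xi}{a_2}\,u=\Bigl(I+\frac{uu^T}{a_2}\Bigr)\xi .
\]
The second equality uses $\ip{g_1}\xi=0$ and $g_2=g_1-u$. In particular, $\|\xi'\|\ge\|\xi\|$.

Let $\nu>0$ be the $j$th largest eigenvalue of $N_1$, and let $V$ be spanned by $j$ leading eigenvectors. By Lemma~\ref{lem:att}, each $\xi\in V$ is attainable with $q=(\nu^{-1}-1)\|\xi\|^2$, which is at most $(\nu^{-1}-1)\|\xi'\|^2$. Apply \eqref{eq:att} to $L_X$ with $\eta=\xi'/\nu$:
\[
\nu^{-2}\ip{\xi'}{N_2\xi'}\ge\bigl\{2\nu^{-1}-1-(\nu^{-1}-1)\bigr\}\|\xi'\|^2=\nu^{-1}\|\xi'\|^2 .
\]
The vectors $\xi'$ fill a $j$-dimensional subspace. By the Courant--Fischer theorem, the $j$th largest eigenvalue of $N_2$ is at least $\nu$.

\medskip\noindent\emph{Case 3: $u\neq0$ and $a_2=0$.} We show that $N_2$ is the identity on the range of $N_1$, which gives $N_2\succeq N_1$.

Suppose first that $\kappa_2$ vanishes on $S_X$. For $x\in S_X$, the vector $g_2$ is then an outer normal of $L_X$ along the whole segment from $x_2$ to $x$. So $P_{L_X}(y+\eps(x-x_2))=x_2+\eps(x-x_2)$ for $0\le\eps\le1$, and $N_2(x-x_2)=x-x_2$. The vectors $x-x_2$ span a subspace containing the range of $N_1$, and we are done.

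Otherwise there is $x_0\in XS$ with $\kappa_2(x_0)>0$. Let $\xi$ be in the range of $N_1$, and choose $x^\pm=x_1\pm\eps\xi+o(\eps)$ in $XS$. Since $\kappa_2(x_1)=0$, the vector $g_2$ is an outer normal of $S_X$ at $x_1$. Hence $\ip{g_2}\xi=0$ and
\[
h=\max\{\kappa_2(x^+),\kappa_2(x^-),\eps^2\}=o(\eps).
\]
Moving each of $x^\pm$ a distance $o(\eps)$ towards $x_0$, we can arrange that $\kappa_2(x^+)=\kappa_2(x^-)=h$. In Lemma~\ref{lem:move} we now have
\[
\ip{g_2}d=0,\qquad\ip{g_2}v=h-\kappa_2(w)=h(1+o(1)),\qquad\ip{g_1}v\to a_1>0,\qquad\kappa_1(m)=o(\eps).
\]
Therefore $r=o(\eps^2)$ and $r/\ip{g_2}v=o(\eps)$, so $(\xi,0)$ is attainable for $L_X$. Taking $\eta=\xi$ in \eqref{eq:att} gives $\ip\xi{N_2\xi}\ge\|\xi\|^2$, and hence $N_2\xi=\xi$. This completes the proof of (c).

\medskip
By \eqref{eq:subh}, (c) implies (a). It also implies that the Lipschitz field $F=P_{L_X}-P_{S_X}$ has nonnegative divergence almost everywhere. If $y-\mu$ is spherically symmetric, then conditionally on $\|y-\mu\|$ the mean of $\ip{F(y)}{y-\mu}$ is a nonnegative multiple of the outward flux of $F$ through a sphere. The divergence theorem gives $\omega_{S_X}\le\omega_{L_X}$. \qed

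\subsection{Proof of Theorem~\ref{thm:main}: necessity}

Assume (a), and let $u$ not be a recession direction of $L$. We show that $\delta_u$ is convex. If $p=1$ it is constant, so let $p\ge2$.

\medskip\noindent\emph{Step 1: the shadow of $S$ has nonempty interior $D$.} This step uses only invertible designs, and so it also proves the last sentence of the theorem. After a linear change of coordinates, $u=(0,1)$. Let $C$ be $S$ or $L$. For an invertible $(p-1)\times(p-1)$ matrix $A$ and $\eps>0$, take $X=\mathrm{diag}(A,\eps)$ and $y=(y',\eps^{-1}+y_0)$. Then
\begin{equation}\label{eq:eps}
\tfrac12d_{XC}(y)^2-\tfrac12(\eps^{-1}+y_0)^2=\min_{(z,t)\in C}\bigl\{\tfrac12\|y'-Az\|^2-(1+\eps y_0)t+\tfrac12\eps^2t^2\bigr\}.
\end{equation}
For $\theta>0$ put
\[
M_C(y',\theta)=\inf_z\bigl\{\tfrac12\|y'-Az\|^2-\theta f_C(z)\bigr\}.
\]
This is finite because $f_C$ has an affine majorant. It is continuous because $M_C-\frac12\|y'\|^2$ is concave in $(y',\theta)$. For small $\eps$, the right side of \eqref{eq:eps} is at least $M_C(y',1+\eps y_0)$, and it is at most the value of the objective at any fixed point of $C$. As $\eps\to0$ it therefore converges to $M_C(y',1)$, pointwise and locally boundedly in $(y',y_0)$.

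By (a) and \eqref{eq:subh}, the expression \eqref{eq:eps} for $S$ minus that for $L$ is subharmonic in $(y',y_0)$. The limit does not depend on $y_0$, so $M_S(y',1)-M_L(y',1)$ is subharmonic in $y'$.

Now replace $A$ by $cA$ and substitute $y'=cAz_0$. We obtain that
\[
F_c(z_0)=\inf_z\bigl\{\tfrac12c^2\|A(z-z_0)\|^2-f_S(z)\bigr\}-\inf_z\bigl\{\tfrac12c^2\|A(z-z_0)\|^2-f_L(z)\bigr\}
\]
satisfies $\tr\{(A^TA)^{-1}\nabla^2F_c\}\ge0$ in the sense of distributions. The supergradients of $f_S$ and $f_L$ are locally bounded on $D$. Hence, as $c\to\infty$, each infimum equals $-f_C(z_0)+O(c^{-2})$, locally uniformly on $D$. So $F=f_L-f_S$ satisfies $\tr(W\nabla^2F)\ge0$ on $D$ for every positive definite $W$. Its distributional Hessian is then positive semidefinite, and since $F$ is continuous on $D$, it is convex there. By \eqref{eq:graph}, $\delta_u$ is convex on $S$.

\medskip\noindent\emph{Step 2: the general case.} Translate so that $0\in S$, and let $E$ be the linear span of $S$ and $u$. We omit $u$ from the notation $\rho_C(x,u)$. Take $x^\pm\in S$ with midpoint $m$, and numbers $t^\pm>\rho_L(x^\pm)$. We claim that
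\begin{equation}\label{eq:claim}
t^++t^--\rho_S(x^+)-\rho_S(x^-)\ge2\delta_u(m).
\end{equation}
Letting $t^\pm\downarrow\rho_L(x^\pm)$ then gives midpoint convexity of $\delta_u$, and continuity along segments gives convexity.

Separate the points $x^\pm+t^\pm u$ strictly from $L$ by linear functionals $\ell^\pm$. Since $x^\pm\in L$, we can normalize them so that
\begin{equation}\label{eq:sep}
\ell^\pm(u)=1,\qquad\ell^\pm(x)\le\ell^\pm(x^\pm)+t^\pm\quad\text{for all }x\in L .
\end{equation}
If $\ell^+$ and $\ell^-$ agree on $E$, apply \eqref{eq:sep} to $x=m+\rho_L(m)u$ and add the two inequalities. This gives $2\rho_L(m)\le t^++t^-$, and \eqref{eq:claim} follows from the concavity of $\rho_S$.

Otherwise their restrictions to $E$ are linearly independent, so $E+(\ker\ell^+\cap\ker\ell^-)=\R^p$. There is then a linear projection $\Pi$ onto $E$ with $\ell^\pm\circ\Pi=\ell^\pm$. Let $\tilde L$ be the closure of $\Pi L$. It contains $L\cap E$ and satisfies the inequalities \eqref{eq:sep}, so
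\[
\rho_{\tilde L}(m)\ge\rho_L(m),\qquad\rho_{\tilde L}(x^\pm)\le t^\pm .
\]
The pair $S\subseteq\tilde L$ in $E$ is monotone, because a design $X$ on $E$ gives it the same model sets as the design $X\Pi$ gives $(S,L)$. Within $E$, the shadow of $S$ has interior points. By Step~1, $\rho_{\tilde L}-\rho_S$ is convex on $S$, and \eqref{eq:claim} follows. \qed

\subsection{Proof of Corollary~\ref{cor:pen}}

A minimizer of \eqref{eq:pen} exists, since the objective is coercive modulo $\ker X\cap\ker J$. We use the dual representation familiar from the lasso \citep{TT}. The residual $r=y-X\hat\beta$ satisfies $X^Tr\in\lambda B$ and $\ip{X^Tr}{\hat\beta}=\lambda J(\hat\beta)$. So for every $r'$ in $C_\lambda=\{r':X^Tr'\in\lambda B\}$ we have
\[
\ip{y-r}{r'-r}=\ip{\hat\beta}{X^Tr'-X^Tr}\le0 .
\]
Thus $r=P_{C_\lambda}(y)$ and $\df(\lambda)=n-\df_{C_\lambda}$.

If $\lambda B\subseteq\lambda'B$ have a convex shell, so do their preimages $C_\lambda\subseteq C_{\lambda'}$, and Theorem~\ref{thm:main} gives $\df(\lambda')\le\df(\lambda)$. For the converse, let $V$ be the span of $B$, in which $B$ has interior points. As $X^T$ ranges over the isomorphisms from $\R^{\dim V}$ to $V$, the pair $(C_\lambda,C_{\lambda'})$ ranges over all invertible linear images of $(\lambda B,\lambda'B)$. The last sentence of Theorem~\ref{thm:main} shows that $\delta_u$ is convex for nonzero $u\in V$. For $u\notin V$ it is zero. \qed

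\subsection{Proof of Theorem~\ref{thm:smooth}}

(i) The sets $\{J\le s\}$ have a common recession cone. Fix $u$ outside it, and let $f_s$ describe the top of $\{J\le s\}$. For $z$ in the interior of the shadow, the vertical line over $z$ meets $\{J<s\}$. So $a=\ip gu$ is positive at $\beta=(z,f_s(z))$. Conversely, every pair $(\beta,u)$ with $\ip gu>0$ arises in this way. By the implicit function theorem, $f_s(z)$ is $C^3$ in $(s,z)$ and $\partial f_s/\partial s=1/a$. Integrating or differentiating in $s$, we see that all the differences $f_{s'}-f_s$ are convex if and only if $1/a$ is convex in $z$ for each $s$.

Let $z$ move along a line at constant speed. Then $\dot\beta=\xi$ is an arbitrary vector orthogonal to $g$, and $\ddot\beta$ is a multiple of $u$. Differentiating $J(\beta)=s$ twice gives $\ddot\beta=-H[\xi,\xi]u/a$. Hence $\dot a=H[\xi,u]$ and $\ddot a=T[\xi,\xi,u]-H[\xi,\xi]H[u,u]/a$. The second derivative of $1/a$ has the sign of
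\[
2\dot a^2-a\ddot a=2H[\xi,u]^2+H[\xi,\xi]H[u,u]-a\,T[\xi,\xi,u].
\]
This is nonnegative exactly when \eqref{eq:con} holds. That inequality is even in $u$ and trivial when $\ip gu=0$, so the restriction $a>0$ loses nothing. Now apply Theorem~\ref{thm:main}.

\medskip
(ii) Put $G=X^TX$. The solution satisfies $G\hat\beta+\lambda g=X^Ty$, so it is $C^2$ in $(\lambda,y)$ and $\partial\hat\beta/\partial\lambda=-(G+\lambda H)^{-1}g$. The fit is $1$-Lipschitz in $y$, with divergence $\Delta=\tr\{G(G+\lambda H)^{-1}\}$. By Stein's lemma and continuity, $\df(\lambda)$ is nonincreasing for all $\mu,\sigma$ if and only if $\partial\Delta/\partial\lambda\le0$ for all $\lambda$ and $y$.

Choose linear coordinates in which $H=I$ at the point $\hat\beta$. Let $M=\lambda(G+\lambda I)^{-1}$ have orthonormal eigenvectors $e_j$ and eigenvalues $m_j\in(0,1]$. The derivative of $G+\lambda H$ along the path is $I-T[\cdot,\cdot,Mg]$, so
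\begin{equation}\label{eq:der}
-\lambda\,\frac{\partial\Delta}{\partial\lambda}=\sum_jm_j(1-m_j)\bigl(1-T[e_j,e_j,Mg]\bigr).
\end{equation}
The matrix $M$ is a convex combination of orthogonal projections $\Pi$ that are diagonal in the basis $(e_j)$. Each $v=\Pi g$ has $\|v\|^2=\ip gv$ and $\ip{e_j}v\in\{0,\ip g{e_j}\}$. So \eqref{eq:pencond} makes every term of \eqref{eq:der} nonnegative.

Conversely, every point $\hat\beta$ and every $M$ with $0\prec M\prec I$ occur for some $X$ and $y$. Monotonicity therefore implies that the right side of \eqref{eq:der} is nonnegative for all such $M$, and by continuity for $0\preceq M\preceq I$. Let $\xi$ and $v$ be as in \eqref{eq:pencond}, with $\|\xi\|=1$. If $\ip\xi v=0$, let $\Pi$ project on the span of $v$. Otherwise $\ip\xi{g-v}=0$, and we let $I-\Pi$ project on the span of $g-v$. In both cases $\Pi g=v$ and $\xi$ is an eigenvector of $\Pi$. Form $M$ from $\Pi$ by changing the eigenvalue on $\xi$ to $m\in(0,1)$. Only one term of \eqref{eq:der} remains, so $T[\xi,\xi,Mg]\le1$. Letting $M\to\Pi$ gives \eqref{eq:pencond}. \qed

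\subsection{Proof of Proposition~\ref{prop:kink}}

Let $x_2\in\partial L\setminus S$. The points of $\partial S$ that lie strictly between $x_2$ and an interior point of $S$ form a nonempty, relatively open subset of $\partial S$. The points of $\partial S$ that lie on a ball contained in $S$ are dense in $\partial S$, since they include the nearest boundary points of all interior points. Choose $x_1$ with both properties, and put $u=x_2-x_1$.

The line through $x_1$ and $x_2$ meets the interior of $S$, and it leaves $S$ at $x_1$ and $L$ at $x_2$. Let $z_0$ be its coordinate, which is interior to the shadow of $S$. The tangent plane of the ball at $x_1$ supports $S$, so it is not parallel to $u$. Hence, for some vector $k$ and some $c>0$,
\[
f_S(z)\ge f_S(z_0)+\ip k{z-z_0}-c\|z-z_0\|^2\qquad\text{near }z_0 .
\]
By Theorem~\ref{thm:main}, $f_L-f_S$ is convex, so it has a subgradient at $z_0$. Adding the two inequalities, we see that $f_L$ satisfies a lower bound of the same form. Near $x_2$ the set $L$ contains every point below the graph of $f_L$, and so it contains a small ball passing through $x_2$. \qed

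\end{document}
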